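# Single Particle Hopping Never Raises The Transition Temperature Of Coupled Planes In Wide Band Eliashberg Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in Migdal–Eliashberg theory the transition temperature of a stack of wide band planes is a nonincreasing function of the $c$ axis single particle hopping. The proof holds to all orders in the hopping. It allows any number of planes, any pairing symmetry, Josephson coupling, and any strength of phonon, spin fluctuation and magnetic impurity scattering. The decrease is strict until $T_c$ vanishes or the pairing becomes purely intraband. In BCS theory the hopping also cannot increase the condensation energy at any temperature. For an energy dependent density of states or cutoff we find a necessary and sufficient condition for the hopping to be harmful. This condition is sufficient in the mean field interlayer pair tunneling mechanism as well.

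---

The high $T_c$ materials conduct far better along the CuO$_2$ planes than across them, yet $T_c$ depends markedly on the number of planes in the unit cell. This has kept attention on the two processes that connect the planes, the tunneling of pairs and the hopping of single electrons. A pair coupling is known to raise $T_c$ in BCS theory [1]. The role of single particle hopping is less obvious, because in second order it generates a Josephson coupling of its own.

Sardar and Sa [2] argued that the hopping is harmful. For two identical BCS planes, with the attraction confined to an energy shell of half width $\omega_c$, they found $T_c\propto\sqrt{\omega_c^2-t_\perp^2}$ at small $t_\perp$. Kopp and Chakravarty [3] stressed that in second order the single electron and pair contributions to the tunneling energy cancel at zero phase difference. They left open whether the exact cancellation is an artifact of the approximations.

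The broadest statement available comes from superconducting fitness [4,5], according to which a one body term that does not commute with the gap lowers $T_c$. This was derived for an instantaneous attraction in a given channel, perturbatively or in closed form for one band and for two well separated bands. Born disorder has been added [6], and the suppression has been linked to odd frequency pairs [7]. These are weak coupling results. With a retarded interaction, the hopping in general commutes with neither the self energy nor the pairing kernel. The odd frequency pairs it induces can then feel an attraction and act back on the gap. We know of no earlier theorem for this case.

We show here that this feedback can never reverse the sign of the effect. Once the odd frequency pairs are eliminated, the hopping enters the linearized Eliashberg equations exactly as its square times a nonnegative operator. This gives our main result (I), that $T_c$ is monotone in the hopping, together with all cases of equality. Result (II) extends the formula of Ref. [2] to any stack and identifies the origin of its suppression. Result (III) concerns the free energy below $T_c$.

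We then turn to magnetic impurities between the planes, which are covered by (I) at any scattering strength. Finally we treat the pair tunneling mechanism of Wheatley, Hsu and Anderson (WHA) [8]. Coherent hopping has been studied numerically there [9], and result (IV) proves monotonicity for its mean field equation.

We start from $n$ planes with a common dispersion $\xi_k=\xi_{-k}$,

$$
H=\sum_k c_k^\dagger\,[\xi_k+s\,\tau(k)]\,c_k+H_{\rm int}+H_{\rm imp}.\tag{1}
$$

The vector $c_k$ has $2n$ components, for plane and spin. The hopping $\tau(k)$ is any Hermitian matrix, and $s\ge0$ sets its strength. A bar denotes time reversal, $\bar O(k)=\sigma_yO(-k)^*\sigma_y$. Pair amplitudes are matrices between states and their time reversed partners, so that a singlet equal on all planes is the unit matrix.

Until stated otherwise we make the usual assumptions of Migdal–Eliashberg theory. The band is wide compared with all other energies, so $\xi$ runs over the real line with a constant density of states $N_0$. Everything else depends on $k$ only through its position on the Fermi surface. Static energy shifts are absorbed in $\xi$ and $\tau$. The interactions and impurities are held fixed as $s$ varies. We divide the Fermi surface into any finite number of patches, symmetrically under $k\to-k$, and write $\langle\cdot\rangle_k$ for the average over it.

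The last two terms of (1) supply scattering channels $\nu$. Each has a matrix vertex $\Gamma_\nu(k,k')=\Gamma_\nu(k',k)^\dagger$ and a scalar propagator $D_\nu(k,k';\Omega)$, unchanged under $k\leftrightarrow k'$ and under $(k,k')\to(-k,-k')$. The essential property is that

$$
D_\nu\ \text{is nonnegative, even in }\Omega,\text{ and nonincreasing in }|\Omega|.\tag{2}
$$

Phonons and spin fluctuations have $D=\int_0^\infty d\epsilon\,b(\epsilon)\,2\epsilon/(\epsilon^2+\Omega^2)$ with $b\ge0$, which obeys (2). For them we assume $D\le C/(1+\Omega^2)$. Impurities of zero mean potential and concentration $n_i$ have $D=n_iN_0\,\delta_{\Omega0}/T$ in the Born approximation. The sum over $\nu$ is finite, apart from averages over impurity configurations.

We also allow an instantaneous pair interaction $V$. It is any Hermitian operator on the gap matrices, with a continuous, even frequency cutoff $\theta(\omega)$ of bounded support. It contains the BCS attraction, the Josephson term and the Coulomb pseudopotential.

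For $\omega_j=\pi T(2j+1)>0$, write the normal Green function as $G=(iZ_j-\xi-s\tau)^{-1}$, with $Z_j$ a positive matrix. All its poles in $\xi$ lie in the upper half plane, so $\int d\xi\,G=-i\pi$ whatever the value of $s$. The self energy is therefore independent of the hopping:

$$
Z_j(k)=\omega_j+\pi T\sum_{\nu}\sum_{l\ge0}\big\langle D^-_{\nu,jl}\,\Gamma_\nu\Gamma_\nu^\dagger\big\rangle_{k'},\qquad
D^\pm_{\nu,jl}=D_\nu(\omega_j-\omega_l)\pm D_\nu(\omega_j+\omega_l).\tag{3}
$$

Here $\Gamma_\nu$ stands for $\Gamma_\nu(k,k')$. By (2), $D^-\ge0$, so $Z_j$ is indeed positive.

To first order in the pairing self energy $\Phi$, the pair amplitude is

$$
f(\omega_j)=\int\frac{d\xi}{\pi}\,(Z_j+i\xi+is\tau)^{-1}\,\Phi(\omega_j)\,(\bar Z_j-i\xi-is\bar\tau)^{-1}.
$$

Multiply on the left by $Z_j+is\tau$, multiply on the right by $\bar Z_j-is\bar\tau$, and add. Each remaining resolvent integrates to $\pi$. At negative frequency $i$ is replaced by $-i$, so

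$$
\tfrac12(Z_jf+f\bar Z_j)\pm isLf=\Phi\quad\text{at }\omega=\pm\omega_j,\qquad
Lf=\tfrac12\,(\tau f-f\bar\tau+v_k\!\cdot p\,f).\tag{4}
$$

The last term allows for a pair momentum $q=sp$, with $v_k$ the Fermi velocity. The equations are closed by

$$
\Phi(k,\omega)=\pi T\sum_{\omega'}\Big[\sum_\nu\big\langle D_\nu(\omega-\omega')\,\Gamma_\nu f(k',\omega')\bar\Gamma_\nu^\dagger\big\rangle_{k'}+\theta(\omega)\theta(\omega')\,(Vf)(k,\omega')\Big].\tag{5}
$$

Let $T_c(s)$ be the highest temperature at which (4) and (5) have a nonzero solution, and zero if there is none.

**(I)** *For each $p$, $T_c(s)$ is nonincreasing in $s$, and so is its supremum over pair momenta. If, at fixed $p$, $T_c(s_1)=T_c(s_2)>0$ with $s_1<s_2$, then a solution at that temperature obeys $Lf=0$, and $T_c$ is constant for all $s\ge s_1$. As $s\to\infty$, $T_c$ tends to the transition temperature $T_\infty$ of the problem projected on $Lf=0$.*

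For $p=0$ the condition $Lf=0$ reads $\tau f=f\bar\tau$. It says that only states which remain degenerate in the presence of the hopping are paired.

To prove (I), put $f_j^\pm=\frac12[f(\omega_j)\pm f(-\omega_j)]$. Equations (4) and (5) become

$$
A_+f^++isLf^-=0,\qquad A_-f^-+isLf^+=0,\tag{6}
$$

where, with $\theta_j=\theta(\omega_j)$,

$$
(A_\pm f)_j=\tfrac12(Z_jf_j+f_j\bar Z_j)-\pi T\sum_{\nu,l}\big\langle D^\pm_{\nu,jl}\Gamma_\nu f_l\bar\Gamma_\nu^\dagger\big\rangle_{k'}-(1\pm1)\pi T\,\theta_j\sum_l\theta_l\,Vf_l .
$$

The operators $A_\pm$ and $L$ do not depend on $s$. They are Hermitian for the scalar product $(g,f)=\sum_j\langle{\rm tr}\,g_j^\dagger f_j\rangle_k$. Fermi statistics requires $f^\pm(k)=\pm\sigma_yf^\pm(-k)^T\sigma_y$. The $A_\pm$ preserve these two subspaces and $L$ interchanges them, so we work within them.

The interaction $V$ is absent from $A_-$, and the weight $D^-$ in $A_-$ is the same as in the self energy (3). Insert (3), and exchange $(j,k)$ with $(l,k')$ in the term containing $\bar Z$. This completes a square:

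$$
(f,A_-f)=\sum_j\omega_j\langle\|f_j\|^2\rangle_k+\frac{\pi T}{2}\sum_{\nu,j,l}\Big\langle D^-_{\nu,jl}\,\big\|\Gamma_\nu^\dagger f_j(k)-f_l(k')\bar\Gamma_\nu^\dagger\big\|^2\Big\rangle_{kk'},\tag{7}
$$

where $\|O\|^2={\rm tr}\,O^\dagger O$. Hence $A_-\ge\pi T$ at any coupling strength. This positivity is the matrix form of the known obstruction to odd frequency superconductivity in one band [10]. Here it lets us solve the second of Eqs. (6) for $f^-$, which leaves

$$
M(T,s)\,f^+=0,\qquad M(T,s)=A_++s^2\,L\,A_-^{-1}L .\tag{8}
$$

Equation (8) is exact in $s$, and the coefficient of $s^2$ is a nonnegative operator. Without retardation and disorder $A_-=\omega_j$, and (8) reduces to the weak coupling kernel $\omega_j/(\omega_j^2+s^2L^2)$ that underlies Refs. [4,5].

The propagators are summable over frequency. Therefore $M$ equals $\omega_j$ plus a bounded operator that is continuous in $T$. Its spectrum is discrete, and its lowest eigenvalue $e(T,s)$ is continuous in $T$.

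At high temperature the term in $V$ vanishes. The rest of $A_+-A_-$ contains only $TD(\omega_j+\omega_l)$ and has norm $O(1/T)$. So $e>0$ at high temperature, and

$$
T_c(s)=\sup\{T:\ e(T,s)\le0\}.
$$

By (8), $e$ is nondecreasing in $s$. The set on the right can only shrink as $s$ grows, which proves monotonicity. We have not assumed that $e$ is monotone in $T$.

For $s>0$ every pair momentum is of the form $sp$, so the supremum over $q$ is a supremum of nonincreasing functions of $s$. At $s=0$ the best momentum is $q=0$, by the same argument applied to $\tau=0$.

Now suppose $T_c(s_1)=T_c(s_2)=T>0$. Both operators $M(T,s_1)$ and $M(T,s_2)$ then have lowest eigenvalue zero. For a null vector $f$ of the second,

$$
0\le(f,M(T,s_1)f)=-(s_2^2-s_1^2)\,(Lf,A_-^{-1}Lf).
$$

Hence $Lf=0$ and $A_+f=0$. This $f$ solves (8) for every $s$, so $T_c$ cannot fall any further.

Finally, $T_\infty$ is the supremum of the temperatures at which $(f,A_+f)\le0$ for some nonzero $f$ with $Lf=0$. Using such an $f$ as a trial vector gives $T_c(s)\ge T_\infty$. Suppose that $T_c(s)\to T^*>0$, and let $f_s$ be normalized null vectors at $T_c(s)$. By (8), both $(f_s,\omega f_s)$ and $s^2(Lf_s,A_-^{-1}Lf_s)$ stay bounded. The first bound gives a subsequence converging in norm, and the second forces its limit $f$ to obey $Lf=0$. Fatou's lemma gives $(f,A_+f)\le0$ at $T^*$. Thus $T^*\le T_\infty$, which completes the proof of (I).

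For two identical planes with a positive Josephson coupling, the gap is the unit matrix and $Lf=0$. With a frequency cutoff, $T_c$ is then exactly independent of $t_\perp$, as in Anderson's theorem [11]. The suppression found in Ref. [2] must therefore come from the energy shell, and we now determine when such a shell has this effect.

Take a clean BCS model at fixed chemical potential and $q=0$. Allow any density of states $N(\xi)$ and an interaction separable in energy, so that the gap is $\phi(\xi)\Delta(k)$. Only the weight $w=N\phi^2$ enters, and we take it integrable and piecewise continuous. Call a stack *simple* if its hopping is real, independent of spin and only between even and odd planes, and if its pairs form within the planes. Josephson coupling is allowed.

**(II)** *If $w$ is even and nonincreasing in $|\xi|$, then $T_c$ is nonincreasing in $s$ for every $\tau$ and $V$. For simple stacks, $T_c$ is nonincreasing for every stack and every $V$ if and only if $w_e(\xi)=\frac12[w(\xi)+w(-\xi)]$ is nonincreasing for $\xi>0$.*

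We need an elementary inequality of the type found in Ref. [12]. If $g_1,\dots,g_r$ are nonnegative, even and nonincreasing in $|\xi|$, then for any real $\kappa_i$

$$
\int d\xi\,\prod_i g_i(\xi+s\kappa_i)\quad\text{is nonincreasing in }s\ge0.\tag{9}
$$

Indeed, each $g_i$ is a positive superposition of indicator functions of intervals $[-R_i,R_i]$. The shifted intervals intersect in a length $\max\{0,\min_{i,j}(R_i+R_j-s|\kappa_i-\kappa_j|)\}$, which is nonincreasing.

The linearized gap equation is $\Delta=V\chi_s\Delta$. Let $\lambda_a$ and $\bar\lambda_b$ be the eigenvalues of $\tau$ and $\bar\tau$. Let $\Delta_{ab}$ be the components of the gap in their eigenbases, which do not depend on $s$. Then

$$
(\Delta,\chi_s\Delta)=\Big\langle\sum_{ab}|\Delta_{ab}|^2\int d\xi\,w(\xi)\,K(\xi+s\lambda_a,\xi+s\bar\lambda_b)\Big\rangle_k,
$$

$$
K(x,x')=\frac{\tanh\frac{x}{2T}+\tanh\frac{x'}{2T}}{2(x+x')}=\frac1{4T}\int_0^1dy\;{\rm sech}^2\,\frac{yx-(1-y)x'}{2T}.\tag{10}
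$$

In the last form the numerator of the argument is $(2y-1)\xi+s[y\lambda_a-(1-y)\bar\lambda_b]$. For each $y\neq\frac12$, the $\xi$ integral is therefore of the form (9). So $\chi_s$ is a positive operator that is nonincreasing in $s$. The normal state is unstable when $(g,Vg)\ge(g,\chi_s^{-1}g)$ for some $g\ne0$, and this condition only becomes harder to meet as $s$ grows. This proves the first statement, for attractive and repulsive parts of $V$ alike.

In a simple stack, changing the sign of the electron operators on alternate planes reverses $\tau$ and leaves $\Delta$ unchanged. Since $K(-x,-x')=K(x,x')$, we may replace $w$ by $w_e$. This proves sufficiency.

For necessity, take a bilayer with hopping $t_\perp=s$ and an attraction $V$ in the uniform channel. At a point of continuity of $w_e$ its gap equation is

$$
\frac1V=\int d\xi\,w_e(\xi)K(\xi+s,\xi+s)=[w_e(s)+o(1)]\ln\frac1T\qquad(T\to0).\tag{11}
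$$

If $w_e(s_2)>w_e(s_1)$ for some $s_2>s_1$, then $T_c(s_2)>T_c(s_1)$ for all small $V$. This proves (II).

For a box of half width $\omega_c$, the integral in (11) gives the formula of Ref. [2]. Result (II) extends its conclusion to every hopping strength, number of planes and pairing channel. It also covers the van Hove peak of the half filled square lattice.

A linearized equation cannot exclude a first order transition, so we next examine the free energy. Return to the wide band, with the interaction $V$ only and no disorder. Measured from the normal state, the BCS free energy is

$$
F_s[\Delta]=W[\Delta]-N_0T\sum_{j\ge0}\big\langle I(\omega_j,\theta_j\Delta,s\tau)\big\rangle_k ,
$$

$$
I(\omega,\Delta,h)=\int d\xi\,\ln\left|\frac{\det(i\omega-H_\Delta)}{\det(i\omega-H_0)}\right|,\qquad
H_\Delta=\begin{pmatrix}\xi+h&\Delta\\ \Delta^\dagger&-\xi-\bar h\end{pmatrix}.\tag{12}
$$

The interaction term $W=\frac12N_0(\Delta,V^{-1}\Delta)$ does not contain $s$.

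**(III)** *For every $\omega>0$, every matrix $\Delta$ and every Hermitian $h$,*

$$
I(\omega,\Delta,h)\le I(\omega,\Delta,0)=2\pi\,{\rm tr}\big(\sqrt{\omega^2+\Delta\Delta^\dagger}-\omega\big),\tag{13}
$$

*with equality if and only if $h\Delta=\Delta\bar h$. Hence $F_s[\Delta]\ge F_0[\Delta]$ at every temperature.*

To see this, multiply $i\omega-H_\Delta$ on the left by $-i\,{\rm diag}(1,-1)$. The product is $X+iY+i\xi$, with the Hermitian matrices

$$
X=\begin{pmatrix}\omega&i\Delta\\-i\Delta^\dagger&-\omega\end{pmatrix},\qquad Y=\begin{pmatrix}h&0\\0&\bar h\end{pmatrix}.
$$

Let $z_a$ be the eigenvalues of $X+iY$. For $\Delta=0$ their real parts are $\pm\omega$. Since $\int_{-R}^Rd\xi\,\ln|(z+i\xi)/\xi|\to\pi|{\rm Re}\,z|$ as $R\to\infty$,

$$
I=\pi\sum_a\big(|{\rm Re}\,z_a|-\omega\big).
$$

We now use an argument of Ky Fan [13]. Choose an orthonormal basis in which $X+iY$ is upper triangular, with the eigenvalues of positive real part first. Let $P$ project on the corresponding basis vectors. The diagonal elements of $X$ in this basis are ${\rm Re}\,z_a$, so

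$$
\sum_a|{\rm Re}\,z_a|={\rm tr}\,(2P-1)X\le{\rm tr}\,|X| .
$$

As $X^2=\omega^2+{\rm diag}(\Delta\Delta^\dagger,\Delta^\dagger\Delta)$, this is (13).

Equality requires $2P-1={\rm sgn}\,X$. The range of $P$ is then invariant under both $X+iY$ and $X$, so $Y$ commutes with ${\rm sgn}\,X$. The upper blocks of ${\rm sgn}\,X$ are $\omega Q$ and $iQ\Delta$, where $Q=(\omega^2+\Delta\Delta^\dagger)^{-1/2}$. Commutation gives $hQ=Qh$ and then $h\Delta=\Delta\bar h$. Conversely, this relation makes $X$ and $Y$ commute, and equality follows.

For an attractive interaction the equilibrium state minimizes $F_s$. The hopping therefore cannot increase the condensation energy, nor produce a first order transition above the transition temperature at $s=0$. For coherent tunneling this settles the question of Ref. [3] to all orders. The cancellation is exact when $\tau\Delta=\Delta\bar\tau$, and otherwise there is a net loss.

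Inequality (13) makes no use of momentum conservation. We may take $h$ to be the whole one body hamiltonian of a finite lattice, with any barrier and any impurities. The $\xi$ integral then runs over the chemical potential. For a given translation invariant gap, the pairing energy integrated over the chemical potential is thus largest for clean uncoupled planes.

We now come to magnetic impurities. Let a classical moment have an exchange potential $U$ of any strength and any structure in the plane index. A random orientation makes $U$ and $-U$ equally likely. Since $\int d\xi\,G=-i\pi$ for all $s$, the scattering matrix [14] at $\omega>0$ does not depend on the hopping. It is

$$
\frac{U}{1+i\pi N_0U}=\mathcal T_1-i\mathcal T_2,\qquad
\mathcal T_1=\frac{U}{1+(\pi N_0U)^2},\qquad
\mathcal T_2=\pi N_0(\mathcal T_1^2+\mathcal T_2^2),
$$

where products include the Fermi surface average. The Hermitian operator $\mathcal T_1$ is odd in $U$, and $\mathcal T_2$ is even.

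On averaging over the sign of $U$, the normal self energy becomes $-in_i\mathcal T_2$. The anomalous one is $\pi n_iN_0(\mathcal T_1-i\mathcal T_2)f(\bar{\mathcal T}_1+i\bar{\mathcal T}_2)$, whose cross terms average to zero. What remains is exactly (3) and (5) for two elastic channels with vertices $\mathcal T_1$ and $\mathcal T_2$. Result (I) therefore holds from the Born limit to the unitary limit.

An elastic channel has $D^+=D^-$, so it adds the nonnegative form in (7) to $A_+$ as well. Consequently

$$
T_c(s,\text{with impurities})\le T_c(0,\text{with impurities})\le T_c(0,\text{clean}).\tag{14}
$$

This includes incoherent tunneling, which is an elastic channel connecting different planes.

As an illustration, take the $s$ wave bilayer with $\tau=\rho_1$, where $\rho_i$ are Pauli matrices in the plane index. Let moments midway between the planes scatter in the Born approximation, with $U=(u_0+u_1\rho_1)\,\vec S\cdot\vec\sigma$. Here $u_0$ reflects and $u_1$ transmits. On an isotropic singlet amplitude, the impurity term in $A_\pm$ is $\frac12\pi n_iN_0S^2\{u,\{u,f\}\}$, with $u=u_0+u_1\rho_1$. Its eigenvalues are

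$$
\alpha_\pm=2\pi n_iN_0S^2(u_0\pm u_1)^2,\qquad \alpha_0=2\pi n_iN_0S^2u_0^2 ,
$$

for bonding, antibonding and interband pairs respectively.

Let $T_+$ and $T_-$ be the clean, $s=0$ transition temperatures of the in phase and out of phase states. For $q=0$ and energies well below the cutoff, the frequency sums give

$$
\ln\frac{T_+}{T}=\frac12\sum_\pm\psi\Big(\frac12+\frac{\alpha_\pm}{2\pi T}\Big)-\psi\Big(\frac12\Big),\qquad
\ln\frac{T_-}{T}={\rm Re}\,\psi\Big(\frac12+\frac{\alpha_0+is}{2\pi T}\Big)-\psi\Big(\frac12\Big),\tag{15}
$$

and $T_c$ is the highest root. These are formulas of the familiar multiband Abrikosov–Gor'kov type [15].

The sum of the two amplitudes, used for both bands in Ref. [2], acts only in the bonding band. The in phase state disappears at $\sqrt{\alpha_+\alpha_-}=\pi T_+/2e^\gamma$, so its critical concentration varies as $1/|u_0^2-u_1^2|$. For $u_0=0$ the out of phase state can win, as in a $\pi$ junction [16]. Then $T_c$ falls strictly with $s$ until it meets the in phase root, and stays constant afterwards. Both alternatives in (I) thus occur in a single model.

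In the WHA mechanism the pair tunneling $J(k)\ge0$ conserves the momentum of each electron, so it is not of the form $V$ used above. Take equivalent planes, as in a bilayer or a periodic stack, with real spin independent hopping and the same gap on each plane. Let the in plane attraction $V>0$ be separable, with form factor $\eta(k)\phi(\xi)$. The pair susceptibility is

$$
\Pi(\xi,k)=\frac1n\sum_{a=1}^nK(\xi+s\lambda_a,\xi+s\lambda_a).
$$

In the mean field gap equation [8,9], the tunneling replaces $\Pi$ by $\Pi/(1-J\Pi)$. The normal state is unstable when

$$
\sup_{\xi,k}J\,\Pi\ge1\qquad\text{or}\qquad V\Big\langle\eta^2\int d\xi\,\frac{w\,\Pi}{1-J\Pi}\Big\rangle_k\ge1.\tag{16}
$$

**(IV)** *If $w$ is even and nonincreasing in $|\xi|$, the $T_c$ defined by (16) at fixed $J$ is nonincreasing in $s$. For simple stacks it is enough that $w_e$ be nonincreasing.*

The function $K(x,x)=\tanh(x/2T)/2x$ is even and decreasing in $|x|$. So $\int\Pi^r d\xi$ and $\int w\,\Pi^rd\xi$ are positive sums of integrals of the form (9). It follows that $\sup_\xi\Pi=\lim_{r\to\infty}(\int\Pi^rd\xi)^{1/r}$ is nonincreasing in $s$. When the first condition in (16) fails, the integral in the second equals $\sum_{r\ge1}J^{r-1}\int w\,\Pi^rd\xi$, which is nonincreasing term by term. An instability at some $s$ therefore implies one at every smaller $s$. In a simple stack $\Pi$ is even in $\xi$, so only $w_e$ enters. This proves (IV).

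If impurities are modelled by a reduction of $J$, as in Ref. [2], the result holds at each concentration for which $J\ge0$. It is a statement about the mean field equation, and not about exact treatments of the momentum diagonal term [17].

In conclusion, the harmful effect of single particle hopping, found in Ref. [2] for one BCS bilayer, is a theorem of wide band Eliashberg theory for every stack, pairing symmetry and coupling strength, with magnetic impurities included. The hopping is harmless exactly when it commutes with a leading pair amplitude.

The hypotheses also show where an enhancement by hopping has to come from. One source is a density of states that rises away from the Fermi level, as in (11). A second is a band splitting that stays fixed while the hopping grows. In that case (I) still bounds $T_c$ by its value with both removed, but does not give monotonicity. The others lie outside the theory treated here. They include a change of the pairing interaction itself, vertex corrections, and the suppression of phase fluctuations [18].

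---

[1] J. Henheik, E. Langmann and A. B. Lauritsen, arXiv:2409.17297.

[2] M. Sardar and D. Sa, *Effect of single particle hopping and out of plane magnetic impurity on coupled planar superconductors*, preprint IP/BBSR/94-27 (1994).

[3] A. Kopp and S. Chakravarty, arXiv:cond-mat/0507574, Sec. 2.

[4] M. H. Fischer, New J. Phys. **15**, 073006 (2013); A. Ramires and M. Sigrist, Phys. Rev. B **94**, 104501 (2016).

[5] A. Ramires, D. F. Agterberg and M. Sigrist, arXiv:1802.00361.

[6] D. C. Cavanagh and P. M. R. Brydon, arXiv:2103.09447.

[7] Y. Asano and A. Sasaki, Phys. Rev. B **92**, 224508 (2015); C. Triola, J. Cayao and A. M. Black-Schaffer, arXiv:1907.12552; *Odd-frequency Cooper pairs and instability of superconductivity*, arXiv:2612.36605.

[8] J. M. Wheatley, T. C. Hsu and P. W. Anderson, Nature **333**, 121 (1988); S. Chakravarty, A. Sudbø, P. W. Anderson and S. Strong, Science **261**, 337 (1993).

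[9] B. Chattopadhyay and A. N. Das, arXiv:cond-mat/9905137.

[10] E. Langmann, C. Hainzl, R. Seiringer and A. V. Balatsky, arXiv:2207.01825; D. Pimenov and A. V. Chubukov, arXiv:2206.01783.

[11] P. W. Anderson, J. Phys. Chem. Solids **11**, 26 (1959).

[12] T. W. Anderson, Proc. Amer. Math. Soc. **6**, 170 (1955); H. J. Brascamp, E. H. Lieb and J. M. Luttinger, J. Funct. Anal. **17**, 227 (1974).

[13] K. Fan, Proc. Natl. Acad. Sci. USA **36**, 31 (1950).

[14] H. Shiba, Prog. Theor. Phys. **40**, 435 (1968).

[15] A. A. Abrikosov and L. P. Gor'kov, Sov. Phys. JETP **12**, 1243 (1961); A. A. Golubov and I. I. Mazin, Phys. Rev. B **55**, 15146 (1997). The decoupling of the two bands for impurities between the planes was noted by J. Maly, D. Z. Liu and K. Levin, arXiv:cond-mat/9509086.

[16] L. N. Bulaevskii, V. V. Kuzii and A. A. Sobyanin, JETP Lett. **25**, 290 (1977).

[17] *Spin gap and superconductivity in the interlayer pair tunneling model*, arXiv:cond-mat/9704123.

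[18] E. Berg, D. Orgad and S. A. Kivelson, Phys. Rev. B **78**, 094509 (2008).
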